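\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\newtheorem*{assC}{Assumption C}

\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\P{\mathbb P}
\def\tr{\operatorname{tr}}\def\Var{\operatorname{Var}}
\def\supp{\operatorname{supp}}\def\spn{\operatorname{span}}
\def\vt{\vartheta}\def\hvt{\widehat\vartheta_n}\def\hS{\widehat\Sigma_n}
\def\CC{\mathfrak C}\def\dBL{d_{\mathrm{BL}}}
\def\toD{\overset{\mathcal D}{\longrightarrow}}
\def\toP{\overset{\P}{\longrightarrow}}

\title{Exact moment conditions for Whittle estimation\\ of L\'evy-driven state space models}
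\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Whittle estimator of an equidistantly sampled L\'evy-driven state space model is known to be asymptotically normal when the noise has a finite fourth moment. We describe its asymptotic distribution for every driving process with finite variance. It is the convolution of a fixed normal law with the law of a smooth function of the quadratic variation of the noise. This gives a necessary and sufficient condition for asymptotic normality at rate $\sqrt n$, and stable limits for regularly varying noise. For each analytic function of the parameter we find the smallest moment that guarantees asymptotic normality. Its order is one of the numbers $4,\ 8/3,\ 12/5,\ldots,4q/(2q-1),\ldots$ or $2$. If the moving average part and the noise covariance are unrestricted, then the estimator of the autoregressive parameters needs only two moments and has the same limit as for Gaussian noise, while the estimator of the whole parameter needs four.
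\end{abstract}

\section{Introduction}

L\'evy-driven state space models combine a simple covariance structure with jumps and heavy tails. Let $A\in\R^{N\times N}$, $B\in\R^{N\times d}$, $C\in\R^{m\times N}$, and let $L$ be a centered $d$-dimensional L\'evy process with finite covariance matrix $\Sigma_L$. The model is
\begin{equation}\label{model}
dX_t=AX_t\,dt+B\,dL_t,\qquad Y_t=CX_t .
\end{equation}
Its stationary outputs are the multivariate continuous-time ARMA (MCARMA) processes \cite{SSb}. Suppose that $(A,B,C,\Sigma_L)$ depends on $\vt\in\Theta\subset\R^r$, and that $Y_\Delta,\ldots,Y_{n\Delta}$ are observed for a fixed $\Delta>0$. Write $f(\omega,\vt)$ for the spectral density of the sampled process. The sample autocovariances and the periodogram are
\[
\overline\Gamma_n(h)=\overline\Gamma_n(-h)^\top=\frac1n\sum_{k=1}^{n-h}Y_{(k+h)\Delta}Y_{k\Delta}^\top\quad(h\ge0),\qquad
I_n(\omega)=\frac1{2\pi}\sum_{|h|<n}\overline\Gamma_n(h)e^{-ih\omega}.
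\]
The Whittle estimator $\hvt$ is a measurable minimizer over $\Theta$ of
\[
W_n(\vt)=\frac1{2n}\sum_{j=-n+1}^{n}\Big[\tr\big(f(\omega_j,\vt)^{-1}I_n(\omega_j)\big)+\log\det f(\omega_j,\vt)\Big],\qquad \omega_j=\frac{\pi j}n .
\]

Fasen-Hartmann and Mayer \cite{FM} proved that $\hvt$ is strongly consistent under finite second moments. Their main result, Theorem~2, gives asymptotic normality if $\E\|L_1\|^4<\infty$. Their later work on empirical spectral processes \cite{FMemp} also assumes four moments. Moments of order $4+\delta$ are used by Schlemm and Stelzer \cite{SS} for the quasi maximum likelihood estimator, and by Bosserhoff, Francisci and Stelzer \cite{BFS} for a Whittle-type estimator under renewal sampling. For $\alpha$-stable noise with infinite variance, Whittle estimation is in general inconsistent \cite{FMstable}. These results leave open the range of finite variance and infinite fourth moment.

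The discrete-time theory does not settle this range. For ARMA models with i.i.d.\ noise, two moments suffice for the asymptotic normality of the estimators of all autoregressive and moving average coefficients \cite{H,DH}. A sampled CARMA process is different, because the trace that a jump leaves in the data depends on where the jump falls between two sampling times. The effect on sample autocovariances and autocorrelations was studied by Cohen and Lindner \cite{CL} under four moments, by Spangenberg \cite{Sp} for long memory and tail index in $(2,4)$, and by Drapatz \cite{Dr} for infinite variance.

We treat the whole finite variance range in all dimensions. Theorem~\ref{T1} approximates the law of $\hvt$ with no further condition on $L$. Theorem~\ref{T2} replaces the fourth moment assumption of \cite{FM} by a condition which is necessary and sufficient. Individual features $\psi(\vt)$ of the model may need much less than the whole parameter. Theorem~\ref{T3} attaches to each analytic $\psi$ an order $q\in\N\cup\{\infty\}$ and shows that the critical moment is $4q/(2q-1)$. For a class of L\'evy measures which contains all univariate ones, it gives the exact tail condition, including the boundary case. Theorem~\ref{T4} shows that in the usual unrestricted parametrizations two moments suffice for the autoregressive parameters.

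Our starting point is to center $\hvt$ at a random parameter, determined by the unobserved quadratic variation of the noise. A random centering of this kind was used in factor analysis by Anderson and Amemiya \cite{AA}. The separation of diagonal and off-diagonal terms in sample autocovariances is classical; see Davis and Resnick \cite{DR} and, in continuous time, \cite{Sp}. For the lower bounds we add jumps to $L$ and take iterated differences, in the spirit of the decoupling argument of Costello, Tao and Vu \cite{CTV}.

Section~\ref{S2} introduces the quadratic variation of the sampled noise. The results for the whole parameter are stated in Section~\ref{S3}, and those for functions of the parameter in Section~\ref{S4}. Section~\ref{S5} contains the proofs.

\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean and the Frobenius norm, $M^H$ for the conjugate transpose of $M$, and $\mathbb S$ for the space of real symmetric $N\times N$ matrices. Further, $\partial_a=\partial/\partial\vt_a$, the gradient $\nabla$ in $\vt$ is a column vector, and $D^jH(S)[\cdot,\ldots,\cdot]$ is the $j$-th derivative of $H$ as a multilinear form. For random vectors, $\dBL(X,X')$ is the supremum of $|\E\varphi(X)-\E\varphi(X')|$ over all $1$-Lipschitz $\varphi$ with $|\varphi|\le1$. This distance metrizes convergence in distribution. It does not increase when the same independent vector is added to $X$ and $X'$. The value of the finite constant $\CC$ may vary.

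\section{Preliminaries}\label{S2}

Suppose that the eigenvalues of $A(\vt)$ have negative real parts. Put $F(\vt)=e^{A(\vt)\Delta}$, $\Phi_j(\vt)=C(\vt)F(\vt)^j$, $\Phi(z,\vt)=\sum_{j\ge0}\Phi_j(\vt)z^j$ and
\[
\Sigma(\vt)=\int_0^\Delta e^{A(\vt)u}B(\vt)\Sigma_L(\vt)B(\vt)^\top e^{A(\vt)^\top u}\,du .
\]
Then
\begin{equation}\label{spec}
f(\omega,\vt)=\frac1{2\pi}\Phi(e^{-i\omega},\vt)\Sigma(\vt)\Phi(e^{-i\omega},\vt)^H .
\end{equation}
The true parameter is $\vt_0$, and an omitted argument $\vt$ means $\vt=\vt_0$. The data come from the stationary solution of \eqref{model}, where $L$ is any two-sided centered L\'evy process with covariance matrix $\Sigma_L$. Its L\'evy measure is $\nu$, and $\overline\nu(t)=\nu(\|x\|>t)$. For $p\ge2$, $\E\|L_1\|^p$ is finite if and only if $\int\|x\|^p\nu(dx)$ is \cite[Theorem 25.3]{Sato}.

Consider the martingales
\[
\xi_k(t)=\int_{(k-1)\Delta}^{t}e^{A(k\Delta-s)}B\,dL_s,\qquad (k-1)\Delta\le t\le k\Delta .
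\]
Their terminal values $\xi_k=\xi_k(k\Delta)$ are i.i.d.\ with covariance matrix $\Sigma$, and $Y_{k\Delta}=\sum_{j\ge0}\Phi_j\xi_{k-j}$.

\begin{definition}
Let $R_k$ be the quadratic variation matrix of $\xi_k(\cdot)$ over $[(k-1)\Delta,k\Delta]$. We set
\[
\hS=\frac1n\sum_{k=1}^nR_k,\qquad S_n=\hS-\Sigma .
\]
\end{definition}

The $R_k$ are i.i.d.\ with mean $\Sigma$, so $S_n\to0$ almost surely. A jump $x$ of $L$ which occurs $u$ time units before the next sampling time contributes
\[
v(u,x)=e^{Au}Bxx^\top B^\top e^{A^\top u}
\]
to the quadratic variation. The Brownian part contributes a constant. The pairs $(u,x)$ of all jumps in $(0,n\Delta]$ form a Poisson random measure $\Pi_n$ on $[0,\Delta]\times\R^d$ with intensity $n\mu$, where $\mu(du,dx)=du\,\nu(dx)$. Therefore
\begin{equation}\label{poisson}
S_n=\frac1n\int v\,d\Pi_n-\int v\,d\mu .
\end{equation}

For $S\in\mathbb S$ let $f_S(\omega)=\frac1{2\pi}\Phi(e^{-i\omega})S\Phi(e^{-i\omega})^H$ and $\Gamma_S(h)=\int_{-\pi}^\pi f_S(\omega)e^{ih\omega}d\omega$. Thus $f_\Sigma=f$, and
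\begin{equation}\label{GammaS}
\Gamma_S(h)=\Gamma_S(-h)^\top=CF^hP_SC^\top\quad(h\ge0),\qquad P_S=\sum_{j\ge0}F^jS(F^j)^\top .
\end{equation}

Once $R_k$ is subtracted, all products of the noise are square integrable. Define
\[
Q_k(0)=\xi_k\xi_k^\top-R_k,\qquad Q_k(l)=Q_k(-l)^\top=\xi_k\xi_{k-l}^\top\quad(l\ge1).
\]
For $\varrho>0$ we also split $L=L^\le+L^>$, where $L^>$ is the compensated sum of the jumps of norm larger than $\varrho$. The two parts are independent centered L\'evy processes. Quantities built from one part carry its superscript. In particular, $S_n=S_n^\le+S_n^>$ with centered summands. Let $\delta(\varrho)=\int_{\|x\|>\varrho}\|x\|^2\nu(dx)$, which tends to zero as $\varrho\to\infty$.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] For each $l$, $(Q_k(l))_k$ and $(Q_k^\le(l))_k$ are martingale difference sequences for the filtration generated by the increments of $L$ up to time $k\Delta$. Uniformly in $l$ and $\varrho$, $\E\|Q_k(l)\|^2\le\CC$ and $\E\|Q_k(l)-Q_k^\le(l)\|^2\le\CC\delta(\varrho)$.
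\item[(b)] If $(b_l)_{l\in\Z}$ are absolutely summable real matrices with $b_{-l}=b_l^\top$, then
\[
\Var\Big(\sum_l\tr(b_lQ_k(l))\Big)=2\sum_l\tr(b_l\Sigma b_l^\top\Sigma).
\]
\item[(c)] $R_k^\le$ is square integrable and uncorrelated with every $Q_k^\le(l)$.
\end{itemize}
\end{lemma}

\section{The Whittle estimator}\label{S3}

\subsection{The asymptotic distribution under finite variance}\label{S31}

\begin{assA}\mbox{}
\begin{itemize}
\item[(A1)] $\Theta$ is compact and contains a closed ball $U$ of positive radius centered at $\vt_0$.
\item[(A2)] The map $\vt\mapsto(A(\vt),B(\vt),C(\vt),\Sigma_L(\vt))$ is continuous on $\Theta$ and twice continuously differentiable on $U$. For each $\vt$, the eigenvalues of $A(\vt)$ have negative real parts, $\Sigma_L(\vt)$ is positive definite, $C(\vt)$ has rank $m$, and $(A(\vt),B(\vt),C(\vt))$ is minimal, that is, controllable and observable.
\item[(A3)] $f(\cdot,\vt)\ne f$ for $\vt\ne\vt_0$.
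\item[(A4)] The functions $\partial_1f,\ldots,\partial_rf$ are linearly independent over $\R$.
\end{itemize}
\end{assA}

\begin{remark}
These conditions follow from the hypotheses of \cite[Theorem 2]{FM} with the fourth moment condition deleted; for (A3) see \cite[Theorem 3.13]{SS}. By controllability $\Sigma(\vt)$ is positive definite, and hence so is $f(\omega,\vt)$.
\end{remark}

For $S\in\mathbb S$ define
\[
W(\vt,S)=\frac1{2\pi}\int_{-\pi}^\pi\Big[\tr\big(f(\omega,\vt)^{-1}f_S(\omega)\big)+\log\det f(\omega,\vt)\Big]d\omega .
\]
This function is affine in $S$, and
\begin{equation}\label{grad}
\partial_aW(\vt,S)=\frac1{2\pi}\int_{-\pi}^\pi\tr\Big(f(\omega,\vt)^{-1}\partial_af(\omega,\vt)f(\omega,\vt)^{-1}\big[f(\omega,\vt)-f_S(\omega)\big]\Big)d\omega .
\end{equation}
Hence $\nabla W(\vt_0,\Sigma)=0$, and $J=\nabla^2W(\vt_0,\Sigma)$ has entries
\[
J_{ab}=\frac1{2\pi}\int_{-\pi}^\pi\tr\big(f^{-1}\partial_af\,f^{-1}\partial_bf\big)\,d\omega .
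\]
By (A4), $J$ is positive definite. The implicit function theorem shows that for $S$ near $\Sigma$ the function $\nabla W(\cdot,S)$ has a unique zero $\vt^*(S)$ near $\vt_0$, and that $\vt^*$ is continuously differentiable. For all other $S$ we put $\vt^*(S)=\vt_0$. The derivative $\Lambda=D\vt^*(\Sigma):\mathbb S\to\R^r$ is given by
\begin{equation}\label{Lambda}
J\Lambda S=-\nabla W(\vt_0,\Sigma+S)=\Big(\frac1{2\pi}\int_{-\pi}^\pi\tr\big(f^{-1}\partial_af\,f^{-1}f_S\big)\,d\omega\Big)_{a=1,\ldots,r}.
\end{equation}

We first compare $W_n$ with $W(\cdot,\hS)$. For functions on $\Theta$ let $\|\varphi\|_*=\sup_\Theta\|\varphi\|+\sup_U(\|\nabla\varphi\|+\|\nabla^2\varphi\|)$. Write $f(\omega,\vt)^{-1}=\sum_hc_h(\vt)e^{ih\omega}$ and put
\[
b_l(\vt)=\frac1{2\pi}\sum_{j,j'\ge0}\Phi_{j'}^\top c_{l+j-j'}(\vt)\Phi_j,\qquad
M_n(\vt)=\frac1n\sum_{k=1}^n\sum_{l\in\Z}\tr\big(b_l(\vt)Q_k(l)\big).
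\]

\begin{proposition}\label{P1}
Let Assumption A hold. Then $\E\|M_n\|_*\le\CC n^{-1/2}$ and
\[
\E\big\|W_n-W(\cdot,\hS)-M_n\big\|_*\le\CC n^{-1}.
\]
\end{proposition}

It follows that $\hvt$ is always asymptotically normal around the random point $\vt^*(\hS)$.

\begin{proposition}\label{P2}
Let Assumption A hold and put $G_n=-\sqrt nJ^{-1}\nabla M_n(\vt_0)$. Then
\[
\sqrt n\big(\hvt-\vt^*(\hS)\big)=G_n+o_\P(1),\qquad G_n\toD\mathcal N(0,2J^{-1}).
\]
\end{proposition}

Let $\psi$ be a measurable, possibly vector-valued function on $\Theta$ which is continuously differentiable near $\vt_0$, with Jacobian $\dot\psi$ at $\vt_0$. We use the notation
\begin{gather*}
E_n=\sqrt n\big(\psi(\hvt)-\psi(\vt_0)\big),\qquad H(S)=\psi(\vt^*(\Sigma+S))-\psi(\vt_0),\\
g(u,x)=\Lambda v(u,x),\qquad \kappa_\psi=\int\|\dot\psi g\|^2d\mu\in[0,\infty].
\end{gather*}
Each component of $g$ is a quadratic form in $x$, which can be computed from \eqref{Lambda}. Proposition~\ref{P2} gives
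\begin{equation}\label{En}
E_n=\sqrt nH(S_n)+\dot\psi G_n+o_\P(1).
\end{equation}
Our first theorem says that the two terms may be treated as independent, whether or not the first one is tight.

\begin{theorem}\label{T1}
Let Assumption A hold, and let $G\sim\mathcal N(0,2J^{-1})$ be independent of $L$.
\begin{itemize}
\item[(a)] As $n\to\infty$, $\ \dBL\big(E_n,\ \sqrt nH(S_n)+\dot\psi G\big)\to0$.
\item[(b)] If $\kappa_\psi=\infty$, then $\|E_n-y_n\|\toP\infty$ for every deterministic sequence $(y_n)$.
\end{itemize}
\end{theorem}

\subsection{A necessary and sufficient condition for asymptotic normality}\label{S32}

\begin{theorem}\label{T2}
Let Assumption A hold, and consider the condition
\begin{equation}\label{K}
\int_0^\Delta\int_{\R^d}\|g(u,x)\|^2\,\nu(dx)\,du<\infty .
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{K} holds, then
\[
\sqrt n(\hvt-\vt_0)\toD\mathcal N(0,\,2J^{-1}+K),\qquad K=\int gg^\top d\mu .
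\]
\item[(b)] If \eqref{K} fails, then $\sqrt n\|\hvt-y_n\|\toP\infty$ for every deterministic sequence $(y_n)$, and
\[
\hvt-\vt_0=\Lambda S_n+o_\P(\|\Lambda S_n\|).
\]
\end{itemize}
\end{theorem}

In case (b), the error $\hvt-\vt_0$ and the i.i.d.\ average $\Lambda S_n$ thus have the same limits under every scalar normalization. Condition \eqref{K} takes a simple form if the scale of the process is unknown.

\begin{corollary}\label{C1}
Let Assumption A hold, and suppose that $f$ is a real linear combination of $\partial_1f,\ldots,\partial_rf$. Then \eqref{K} holds if and only if $\E\|BL_1\|^4<\infty$.
\end{corollary}

\begin{corollary}\label{C2}
Let Assumption A hold. Suppose that $\nu$ is regularly varying with index $\alpha\in(2,4)$: for some $a_n\to\infty$, the measures $n\nu(a_n\,\cdot)$ converge weakly outside each ball around $0$ to a nonzero measure $\nu_\alpha$ which is homogeneous of order $-\alpha$. Then
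\[
na_n^{-2}S_n\toD Z,\qquad na_n^{-2}(\hvt-\vt_0)\toD\Lambda Z,
\]
where $Z$ is the $\alpha/2$-stable random element of $\mathbb S$ with
\[
\E e^{i\tr(TZ)}=\exp\int_0^\Delta\!\!\int\big(e^{i\tr(Tv(u,x))}-1-i\tr(Tv(u,x))\big)\nu_\alpha(dx)\,du,\qquad T\in\mathbb S .
\]
\end{corollary}

\begin{remark}
Theorem~\ref{T2} also corrects the limit covariance printed in the arXiv version of \cite{FM}. Assume $\E\|L_1\|^4<\infty$, fix $\lambda\in\R^r$, and define $b\in\mathbb S$ by $\lambda^\top J\Lambda S=\tr(bS)$. Lemma~\ref{L1}(c) now holds without truncation. Computing the variance of $\xi_1^\top b\xi_1=\tr(bQ_1(0))+\tr(bR_1)$ gives
\[
\lambda^\top JKJ\lambda=\E(\xi_1^\top b\xi_1)^2-\big[(\tr b\Sigma)^2+2\tr(b\Sigma b\Sigma)\big].
\]
The formula in \cite{FM} has $3\tr(b\Sigma b\Sigma)$ in place of the bracket. The two agree for $N=1$. For the scale parameter of an $N$-variate Ornstein--Uhlenbeck process, however, $b=\Sigma^{-1}$, and they equal $N^2+2N$ and $3N$, respectively.
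\end{remark}

\section{Functions of the parameter}\label{S4}

\subsection{The critical moment}\label{S41}

In this subsection $\psi$ is real-valued. By Theorem~\ref{T1}, the condition $\kappa_\psi<\infty$ is necessary for asymptotic normality. It is not sufficient, because $S_n$ may tend to zero so slowly that the nonlinear terms of $H$ dominate.

\begin{assB}
The functions $A,B,C,\Sigma_L$ and $\psi$ are real analytic near $\vt_0$.
\end{assB}

Under Assumptions A and B, the function $W$ is analytic near $(\vt_0,\Sigma)$. Hence $H$ is analytic near $0$. By \eqref{poisson}, $S_n$ lies almost surely in
\[
\mathcal V=\spn\{v(u,x):u\in[0,\Delta],\ x\in\supp\nu\}.
\]

\begin{definition}
The \emph{order} $q$ of $\psi$ is the smallest $j\ge1$ for which $D^jH(0)$ does not vanish on $\mathcal V^j$. If there is no such $j$, then $q=\infty$. We put
\[
\alpha_q=\frac{4q}{2q-1},\qquad\alpha_\infty=2 .
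\]
Condition $(M_1)$ is $\E\|L_1\|^4<\infty$. For $2\le q<\infty$, condition $(M_q)$ is
\[
\lim_{t\to\infty}t^{\alpha_q}\,\overline\nu(t)=0 .
\]
Condition $(M_\infty)$ is empty.
\end{definition}

The order depends on $\nu$ only through $\spn\{xx^\top:x\in\supp\nu\}$. For $d=1$ it is therefore the same for all $\nu\ne0$. To prove that $(M_q)$ is necessary, we need the very large jumps to span the same directions as all jumps. If $\overline\nu(t)>0$, let $\sigma_t$ be the law of $x/\|x\|$ under the normalized restriction of $\nu$ to $\{\|x\|>t\}$.

\begin{assC}
Either $\nu$ has bounded support, or every weak limit point $\sigma$ of $\sigma_t$ as $t\to\infty$ satisfies $\spn\{ee^\top:e\in\supp\sigma\}=\spn\{xx^\top:x\in\supp\nu\}$.
\end{assC}

Assumption C always holds for $d=1$. It also holds if $\nu$ is a product measure in polar coordinates, or if $\nu$ is regularly varying and no nonzero quadratic form vanishes on the support of the limit measure. It places no restriction on $\overline\nu$.

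\begin{proposition}\label{P3}
Let $2\le q<\infty$ and $\gamma=\limsup_{t\to\infty}t^{\alpha_q}\overline\nu(t)$.
\begin{itemize}
\item[(a)] The sequence $n^{1/(2q)}\E\|S_n\|$ is bounded if $\gamma<\infty$, and tends to zero if $\gamma=0$.
\item[(b)] Let Assumptions A, B and C hold, let $\psi$ have order $q$, and let $\gamma>0$. Then there are $\beta,c>0$ and $n_j\to\infty$ such that, for all $M\in\N$ and $\gamma'\in(0,\gamma)$,
\[
\liminf_{j\to\infty}\P\Big(\sqrt{n_j}\,|H(S_{n_j})|\ge\beta(\gamma')^{q-1/2}M^q\Big)\ge\Big(\frac{c^M}{2e\,M!}\Big)^q .
\]
\end{itemize}
\end{proposition}

\begin{theorem}\label{T3}
Let Assumptions A and B hold, and let $\psi$ have order $q$.
\begin{itemize}
\item[(a)] If $(M_q)$ holds, then
\begin{equation}\label{CLTpsi}
\sqrt n\big(\psi(\hvt)-\psi(\vt_0)\big)\toD\mathcal N\big(0,\ 2\dot\psi J^{-1}\dot\psi^\top+\kappa_\psi\big).
\end{equation}
Here $\kappa_\psi=0$ if $q\ge2$. The convergence also holds if $(M_2)$ is satisfied and $\kappa_\psi<\infty$.
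\item[(b)] Under Assumption C, $E_n$ converges to a normal law if and only if $(M_q)$ holds.
\item[(c)] Under Assumption C, tightness of $(E_n)$ is equivalent to $(M_1)$ if $q=1$, and to $\limsup_{t\to\infty}t^{\alpha_q}\overline\nu(t)<\infty$ if $2\le q<\infty$.
\end{itemize}
\end{theorem}

This determines the optimal moment condition over all driving processes, without Assumption C.

\begin{corollary}\label{C3}
Let Assumptions A and B hold and let $p\ge2$. Let $q$ be the order of $\psi$, computed with $\R^d$ in place of $\supp\nu$. Then $E_n$ converges to a normal law for every centered $L$ with covariance matrix $\Sigma_L$ and $\E\|L_1\|^p<\infty$ if and only if $p\ge\alpha_q$.
\end{corollary}

Below the critical exponent, the limit is a polynomial in a stable matrix.

\begin{corollary}\label{C4}
In the setting of Corollary~\ref{C2}, let Assumption B hold, and let $\psi$ have an order $q$ with $\alpha<\alpha_q$. Then
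\[
(na_n^{-2})^q\big(\psi(\hvt)-\psi(\vt_0)\big)\toD\frac1{q!}D^qH(0)[Z,\ldots,Z].
\]
Under Assumption C the limit is nondegenerate.
\end{corollary}

\begin{remark}
Assumption C cannot be deleted from Theorem~\ref{T3}(b). Take $-A=B=C=I_2$ and $\Sigma_L(\vt)=\operatorname{diag}(\vt_1,\vt_2)$. Let $L$ have independent components, the first with nonzero bounded jumps and the second with infinite fourth moment. For $\psi(\vt)=\vt_1$, the function $H$ is a nonzero multiple of the upper left entry of $S$. So $\psi$ has order one and \eqref{CLTpsi} holds by Theorem~\ref{T1}, although $(M_1)$ fails.

If $\kappa_\psi<\infty$ and Assumption C, $(M_2)$ and $(M_q)$ all fail, we do not give an explicit criterion in terms of $\nu$. Theorem~\ref{T1} still reduces the problem to the function $H$ of the Poisson integral \eqref{poisson}.
\end{remark}

\subsection{The autoregressive parameters}\label{S42}

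We call the model \emph{saturated} if $\vt=(\vt',\vt'')$, where $A$ and $C$ depend only on $\vt'$, and $\vt''$ has exactly
\[
r''=Nm-\frac{m(m-1)}2
\]
components. The matrices $B$ and $\Sigma_L$ may depend on the whole parameter.

The univariate CARMA$(N,N-1)$ model with all $2N$ coefficients free and $\Sigma_L=1$ is saturated. Here $A$ is the companion matrix of the autoregressive polynomial, $C=(1,0,\ldots,0)$, and $\vt''$ consists of the moving average coefficients. The two bivariate models in Echelon form which are simulated in \cite{FM} are saturated as well. In their MCARMA$(2,1)$ model $N=3$ and $\vt''=(\vt_6,\ldots,\vt_{10})$, and in their MCAR$(1)$ model $N=2$ and $\vt''=(\vt_5,\vt_6,\vt_7)$.

\begin{theorem}\label{T4}
Let Assumption A hold for a saturated model.
\begin{itemize}
\item[(a)] For every driving process with finite variance,
\[
\sqrt n(\widehat\vt_n'-\vt_0')\toD\mathcal N\big(0,2[J^{-1}]'\big),
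\]
where $[J^{-1}]'$ is the diagonal block of $J^{-1}$ belonging to $\vt'$.
\item[(b)] $\sqrt n(\hvt-\vt_0)$ is asymptotically normal if and only if $\E\|BL_1\|^4<\infty$.
\item[(c)] Let $m=d=1$ and $\nu\neq0$, and let Assumption B hold. Then the order of $\psi$ is the order of vanishing of $\vt''\mapsto\psi(\vt_0',\vt'')-\psi(\vt_0)$ at $\vt_0''$.
\end{itemize}
\end{theorem}

\begin{remark}
The matrix $J$ is a continuous function of $\vt_0$ and does not otherwise depend on $L$. By (a), the Wald confidence regions for $\vt'$ from the Gaussian theory are therefore asymptotically valid for all noises with finite variance. By (c), in the univariate case each moving average coefficient needs the fourth moment, and so does each ratio of two distinct nonzero ones. In discrete-time ARMA models, by contrast, only the noise variance needs it.
\end{remark}

\section{Proofs}\label{S5}

We use the martingale central limit theorem of Billingsley \cite{Bi}: if $(\zeta_k)$ is a stationary, ergodic, square integrable martingale difference sequence, then $n^{-1/2}\sum_{k=1}^n\zeta_k\toD\mathcal N(0,\E\zeta_1\zeta_1^\top)$. The sequences to which we apply it are shift-equivariant functions of the i.i.d.\ increment paths of $L$ over the sampling intervals. They are thus stationary and ergodic.

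\subsection{Proofs of Section~\ref{S2}}

\begin{proof}[Proof of Lemma~\ref{L1}]
(a) Integration by parts gives
\[
Q_k(0)=\int\xi_k(s-)\,d\xi_k(s)^\top+\Big(\int\xi_k(s-)\,d\xi_k(s)^\top\Big)^\top,
\]
with integrals over $((k-1)\Delta,k\Delta]$. The predictable quadratic variation of $\xi_k(\cdot)$ is the deterministic function $\Sigma_s=\E\xi_k(s)\xi_k(s)^\top$. By It\^o's isometry, the first integral is centered and has second moment $\int\tr\Sigma_s\,d(\tr\Sigma_s)\le(\tr\Sigma)^2$. It is independent of the increments of $L$ up to time $(k-1)\Delta$. For $l\ne0$, independence gives the martingale difference property and $\E\|Q_k(l)\|^2=(\tr\Sigma)^2$. The same arguments apply to $L^\le$.

Each $Q_k(l)$ is a bilinear expression in $(L,L)$. Hence $Q_k(l)-Q_k^\le(l)$ is a sum of three such expressions, each with at least one argument $L^>$. Since $\E\|\xi_k^>\|^2\le\CC\delta(\varrho)$, the same computations bound their second moments by $\CC\delta(\varrho)$.

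(b) The sum equals
\[
2\int\xi_k(s-)^\top b_0\,d\xi_k(s)+2\sum_{l\ge1}\xi_{k-l}^\top b_l\xi_k ,
\]
and its terms are pairwise uncorrelated. The integral term has variance $4\int\tr(b_0\Sigma_sb_0\,d\Sigma_s)=2\tr(b_0\Sigma b_0\Sigma)$. The $l$-th term has variance $4\tr(b_l\Sigma b_l^\top\Sigma)$, which accounts for the indices $l$ and $-l$.

(c) The matrix $R_k^\le-\E R_k^\le$ is the compensated Poisson integral of $v(k\Delta-s,x)\mathbf 1_{\{\|x\|\le\varrho\}}$ over the $k$-th interval. It is square integrable because $\int_{\|x\|\le\varrho}\|x\|^4\nu(dx)<\infty$. For $l\ne0$, the factor $\xi^\le_{k-|l|}$ is centered and independent of $(\xi_k^\le,R_k^\le)$. For $l=0$, It\^o's isometry writes the covariance of an entry of $R_k^\le$ and an entry of $Q_k^\le(0)$ as an integral with respect to $ds\,\nu(dx)$. The integrand is the expectation of a deterministic linear function of $\xi_k^\le(s-)$, and so it is zero.
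\end{proof}

\subsection{Proofs of Section~\ref{S31}}

\begin{proof}[Proof of Proposition~\ref{P1}]
By \eqref{spec}, $f(\omega,\vt)^{-1}$ and $\log\det f(\omega,\vt)$ are smooth and periodic in $\omega$. Each of their $\omega$-derivatives is bounded in $\|\cdot\|_*$, uniformly in $\omega$. Three integrations by parts give $\|c_h\|_*\le\CC(1+|h|)^{-3}$. As $\Phi_j$ decays exponentially, $\sum_l\|b_l\|_*<\infty$. Put $\overline Q_n(l)=n^{-1}\sum_{k=1}^nQ_k(l)$. By Lemma~\ref{L1}(a), $\E\|\overline Q_n(l)\|\le\CC n^{-1/2}$ uniformly in $l$. This proves the bound for $M_n$.

The average $(2n)^{-1}\sum_je^{ih\omega_j}$ is one if $h\in2n\Z$ and zero otherwise. Therefore
\[
\frac1{2n}\sum_j\tr\big(f(\omega_j,\vt)^{-1}I_n(\omega_j)\big)=\frac1{2\pi}\sum_{|h|<n}\sum_{l\in\Z}\tr\big(c_{h+2nl}(\vt)\overline\Gamma_n(h)\big).
\]
The indices $h+2nl$ with $l\ne0$ are distinct and exceed $n$ in absolute value. Moreover, $\E\|\overline\Gamma_n(h)\|\le\CC$, and the Riemann sum of $\log\det f$ has error $O(n^{-1})$ in $\|\cdot\|_*$. Since $\overline\Gamma_n(h)=0$ for $|h|\ge n$, we obtain
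\begin{equation}\label{step}
W_n(\vt)-W(\vt,\hS)=\frac1{2\pi}\sum_{h\in\Z}\tr\Big(c_h(\vt)\big[\overline\Gamma_n(h)-\Gamma_{\hS}(h)\big]\Big)+\rho_n(\vt),\qquad\E\|\rho_n\|_*\le\frac{\CC}n .
\end{equation}

For $h\ge0$,
\[
\overline\Gamma_n(h)=\sum_{j,j'\ge0}\Phi_j\Big(\frac1n\sum_{k=1}^{n-h}\xi_{k+h-j}\xi_{k-j'}^\top\Big)\Phi_{j'}^\top .
\]
Put $l=h-j+j'$. Adding and deleting at most $2(h+j+j')$ products turns the inner sum over $k$ into $n\overline Q_n(l)+\mathbf 1_{\{l=0\}}n\hS$. This is also true when $h\ge n$ and the sum is empty. Each product has expected norm at most $\tr\Sigma$. Hence
\[
\overline\Gamma_n(h)-\Gamma_{\hS}(h)=\sum_{j,j'\ge0}\Phi_j\overline Q_n(h-j+j')\Phi_{j'}^\top+r_n(h),\qquad\E\|r_n(h)\|\le\CC\,\frac{1+|h|}n .
\]
By transposition this holds for all $h\in\Z$. We insert it into \eqref{step}. The double series yields $M_n$, and the remainders contribute $O(n^{-1})$ because $\sum_h(1+|h|)\|c_h\|_*<\infty$.
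\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Since $\|W(\cdot,\hS)-W(\cdot,\Sigma)\|_*\le\CC\|S_n\|$, Proposition~\ref{P1} gives $\|W_n-W(\cdot,\Sigma)\|_*\toP0$. Let $x_1,\ldots,x_m>0$ be the eigenvalues of $f(\omega,\vt)^{-1}f(\omega)$. Then
\[
W(\vt,\Sigma)-W(\vt_0,\Sigma)=\frac1{2\pi}\int_{-\pi}^\pi\sum_{a=1}^m(x_a-\log x_a-1)\,d\omega ,
\]
which is positive for $\vt\ne\vt_0$ by (A3). As $\Theta$ is compact, $\hvt\toP\vt_0$. Also $\vt_n^*:=\vt^*(\hS)\to\vt_0$ almost surely.

With probability tending to one, $\nabla W_n(\hvt)=0=\nabla W(\vt_n^*,\hS)$. Proposition~\ref{P1} then gives
\[
0=J_n(\hvt-\vt_n^*)+\nabla M_n(\hvt)+O_\P(n^{-1}),
\]
where $J_n$ is the average of $\nabla^2W(\cdot,\hS)$ over the segment from $\vt_n^*$ to $\hvt$. We have $J_n\toP J$ and
\[
\|\nabla M_n(\hvt)-\nabla M_n(\vt_0)\|\le\|M_n\|_*\|\hvt-\vt_0\|=o_\P(n^{-1/2}).
\]
This proves the expansion.

By Lemma~\ref{L1}(a), the martingale central limit theorem applies to $\sqrt n\nabla M_n(\vt_0)$. To compute the covariance, fix $\lambda\in\R^r$ and let $\dot b_l=\sum_a\lambda_a\partial_ab_l(\vt_0)$. The $c_h$ are real and satisfy $c_{-h}=c_h^\top$, so the same holds for the $\dot b_l$. Further,
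\[
\sum_l\dot b_le^{il\omega}=\frac1{2\pi}\Phi(e^{-i\omega})^H\eta(\omega)\Phi(e^{-i\omega}),\qquad\eta=-\sum_a\lambda_af^{-1}\partial_af\,f^{-1}.
\]
By Lemma~\ref{L1}(b) and Parseval's identity, $\sqrt n\lambda^\top\nabla M_n(\vt_0)$ has variance $\frac1\pi\int_{-\pi}^\pi\tr(\eta f\eta f)\,d\omega=2\lambda^\top J\lambda$. Thus $G_n\toD\mathcal N(0,2J^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $\varrho>0$. Put $U_n=\sqrt nH(S_n^>)$ and $V_n=\sqrt n\,\dot\psi\Lambda S_n^\le$, and define $G_n^\le$ by replacing $Q_k(l)$ with $Q_k^\le(l)$ in $G_n$. The function $H$ is continuously differentiable near $0$, $S_n^>\to0$ almost surely, and $\sqrt nS_n^\le$ is tight. Hence
\begin{equation}\label{split}
\sqrt nH(S_n)=U_n+V_n+o_\P(1).
\end{equation}
By Lemma~\ref{L1}(a), $\E\|G_n-G_n^\le\|^2\le\CC\delta(\varrho)$ for all $n$.

The martingale central limit theorem gives $(V_n,G_n^\le)\toD(V,G^\le)$, a centered normal vector which we take independent of $(L,G)$. By Lemma~\ref{L1}(c), $V$ and $G^\le$ are independent. The bound on $G_n-G_n^\le$ implies $\dBL(G^\le,G)\le\CC\delta(\varrho)^{1/2}$.

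The pair $(V_n,G_n^\le)$ is a function of $L^\le$, so it is independent of $U_n$. From \eqref{En} and \eqref{split} we conclude that
\begin{equation}\label{approx}
\limsup_{n\to\infty}\dBL\big(E_n,\ U_n+V+\dot\psi G\big)\le\CC\delta(\varrho)^{1/2}.
\end{equation}
In the same way, \eqref{split} gives $\dBL(\sqrt nH(S_n)+\dot\psi G,\ U_n+V+\dot\psi G)\to0$. Letting $\varrho\to\infty$ proves (a).

For (b), we may pass to one coordinate and assume that $\psi$ is real-valued. By \eqref{poisson}, $\Var V=\int(\dot\psi g)^2\mathbf 1_{\{\|x\|\le\varrho\}}d\mu$, which increases to $\kappa_\psi=\infty$. Fix $a>0$. Apply \eqref{approx} to a $1$-Lipschitz function lying between the indicators of $[y_n-a,y_n+a]$ and $[y_n-a-1,y_n+a+1]$. As $V$ is independent of $(U_n,G)$, this gives, for large $\varrho$,
\[
\limsup_{n\to\infty}\P(|E_n-y_n|\le a)\le\CC\delta(\varrho)^{1/2}+\frac{2a+2}{\sqrt{2\pi\Var V}} .
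\]
The right-hand side tends to zero as $\varrho\to\infty$.
\end{proof}

\subsection{Proofs of Section~\ref{S32}}

\begin{proof}[Proof of Theorem~\ref{T2}]
We expand $0=\nabla W(\vt_n^*,\hS)$ in the first argument around $\vt_0$. By \eqref{Lambda},
\[
0=-J\Lambda S_n+(J+o_\P(1))(\vt_n^*-\vt_0).
\]
Therefore
\begin{equation}\label{lin}
\vt_n^*-\vt_0=(I_r+o_\P(1))\Lambda S_n .
\end{equation}
If \eqref{K} holds, then $\Lambda S_n$ is an average of centered i.i.d.\ vectors with covariance matrix $K$. So $\sqrt n(\vt_n^*-\vt_0)\toD\mathcal N(0,K)$, and (a) follows from Theorem~\ref{T1}(a) with $\psi(\vt)=\vt$.

If \eqref{K} fails, the first claim of (b) is Theorem~\ref{T1}(b). By \eqref{lin} and Proposition~\ref{P2},
\begin{equation}\label{lin2}
\hvt-\vt_0=(I_r+o_\P(1))\Lambda S_n+O_\P(n^{-1/2}).
\end{equation}
The first claim thus forces $\sqrt n\|\Lambda S_n\|\toP\infty$, and the second follows.
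\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Clearly $\|g(u,x)\|\le\CC\|Bx\|^2$. Let $f=\sum_a\lambda_a\partial_af$. By \eqref{Lambda} and \eqref{GammaS}, there is $c_1>0$ with
\[
\lambda^\top Jg(u,x)=\frac1{2\pi}\int_{-\pi}^\pi\tr(f^{-1}f_{v(u,x)})\,d\omega\ge c_1\tr\Gamma_{v(u,x)}(0)=c_1\sum_{j\ge0}\|Ce^{A(u+j\Delta)}Bx\|^2 .
\]
The integral of the last sum over $u\in[0,\Delta]$ is $\int_0^\infty\|Ce^{At}Bx\|^2dt$. By observability, this is at least a positive multiple of $\|Bx\|^2$. The Cauchy--Schwarz inequality gives $\int_0^\Delta\|g(u,x)\|^2du\ge c_2\|Bx\|^4$ with $c_2>0$. So \eqref{K} is equivalent to $\int\|Bx\|^4\nu(dx)<\infty$, that is, to $\E\|BL_1\|^4<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
By \eqref{poisson} and the homogeneity of $v$, the characteristic function of $na_n^{-2}S_n$ is that of $Z$ with $n\nu(a_n\,\cdot)$ in place of $\nu_\alpha$. The integrand is continuous and bounded by $\CC\min(\|x\|^4,\|x\|^2)$. Its integral over $\{\varepsilon<\|x\|\le1/\varepsilon\}$ converges by assumption. By Karamata's theorem, the limit superior of the modulus of the remaining integral is $O(\varepsilon^{4-\alpha}+\varepsilon^{\alpha-2})$. Hence $na_n^{-2}S_n\toD Z$.

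The sequence $(a_n)$ is regularly varying with index $1/\alpha$, so $na_n^{-2}=o(\sqrt n)$. The second convergence follows from \eqref{lin2}, which holds whether or not \eqref{K} does.
\end{proof}

\subsection{Proofs of Section~\ref{S41}}

\begin{proof}[Proof of Proposition~\ref{P3}]
(a) Split \eqref{poisson} at $\|x\|=t$. Bounding the small jumps in $L^2$ and the large jumps in $L^1$ gives
\[
\E\|S_n\|\le\CC\Big(\frac1n\int_{\|x\|\le t}\|x\|^4\nu(dx)\Big)^{1/2}+\CC\int_{\|x\|>t}\|x\|^2\nu(dx).
\]
Let $\gamma<\infty$. Since $2<\alpha_q<4$, the two integrals are $O(t^{4-\alpha_q})$ and $O(t^{2-\alpha_q})$. For $t=n^{1/\alpha_q}$, both terms are $O(t^2/n)=O(n^{-1/(2q)})$. If $\gamma=0$, each $O$ can be replaced by $o$.

(b) \textbf{Step 1: Choice of jumps.} Take $t_j\to\infty$ with $\overline\nu(t_j)>0$ such that $t_j^{\alpha_q}\overline\nu(t_j)\to\gamma$ and $\sigma_{t_j}$ converges weakly to some $\sigma$. Put $n_j=\lceil1/\overline\nu(t_j)\rceil$. Then $n_j\overline\nu(t_j)\to1$ and $t_j^{\alpha_q}/n_j\to\gamma$.

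By Assumption C, the matrices $v(z)$ with $z\in[0,\Delta]\times\supp\sigma$ span $\mathcal V$. So there are points $z_1,\ldots,z_q$ in this set with $D^qH(0)[v(z_1),\ldots,v(z_q)]\ne0$. Changing the sign of $\psi$ if necessary, we assume that this number is positive. By continuity there are $\beta>0$, a ball $\mathcal B\subset\mathbb S$ around $0$, and open neighborhoods $O_a$ of $z_a$ in $[0,\Delta]\times\{\|e\|=1\}$ such that
\begin{equation}\label{pos}
D^qH(S)[v(w_1),\ldots,v(w_q)]\ge2^q\beta\qquad\text{for }S\in\mathcal B,\ w_a\in O_a .
\end{equation}
Let $O_{a,j}=\{(u,x):\|x\|>t_j,\ (u,x/\|x\|)\in O_a\}$. By the portmanteau theorem,
\[
\liminf_{j\to\infty}n_j\mu(O_{a,j})\ge(\mathrm{Leb}\otimes\sigma)(O_a)>0 .
\]
Choose $c\in(0,1]$ such that $n_j\mu(O_{a,j})\ge qc$ for all $a$ and all large $j$. Let $\mu_{a,j}$ be the restriction of $\mu$ to $O_{a,j}$, normalized to a probability measure. Then $c\sum_a\mu_{a,j}\le n_j\mu$.

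\textbf{Step 2: Adding jumps.} Fix a large $j$ and write $n=n_j$. We can realize $\Pi_n$ as a sum $\Pi^0+\Pi^1+\dots+\Pi^q$ of independent Poisson random measures. Here $\Pi^a$ has intensity $c\mu_{a,j}$ for $a\ge1$, and $\Pi^0$ has the remaining intensity. Let $w_{a,1},\ldots,w_{a,M}$ have law $\mu_{a,j}$, all independent of each other and of $\Pi^0$. For $\epsilon\in\{0,1\}^q$ define
\[
T_a=\frac1n\sum_{l=1}^Mv(w_{a,l}),\qquad
S^\epsilon=\frac1n\int v\,d\Pi^0-\int v\,d\mu+\sum_{a=1}^q\epsilon_aT_a .
\]
The law of $S^\epsilon$ is the conditional law of $S_n$, given that $\Pi^a$ has exactly $\epsilon_aM$ points for $a=1,\ldots,q$. This event has probability at least $\pi_M=(c^M/(eM!))^q$. Hence
\begin{equation}\label{dom}
\P(S_n\in\cdot)\ge\pi_M\,\P(S^\epsilon\in\cdot)\qquad\text{for every }\epsilon .
\end{equation}
Since $S_n\toP0$, it follows that with probability tending to one all $2^q$ points $S^\epsilon$ lie in $\mathcal B$. In that case so does their convex hull.

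\textbf{Step 3: Taking differences.} On this event, \eqref{pos}, multilinearity and the homogeneity of $v$ yield
\[
\sum_\epsilon(-1)^{q-\sum_a\epsilon_a}H(S^\epsilon)
=\int_{[0,1]^q}D^qH\Big(S^0+\sum_as_aT_a\Big)[T_1,\ldots,T_q]\,ds
\ge2^q\beta\Big(\frac{Mt_j^2}n\Big)^q .
\]
As $\alpha_q(q-1/2)=2q$, at least one $\epsilon$ satisfies
\[
\sqrt n\,|H(S^\epsilon)|\ge\beta M^q\big(t_j^{\alpha_q}/n\big)^{q-1/2}.
\]
For large $j$ we have $t_j^{\alpha_q}/n\ge\gamma'$. A union bound and \eqref{dom} now show that the limit inferior in (b) is at least $2^{-q}\pi_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) For $q=1$, condition $(M_1)$ implies \eqref{K}, and we use Theorem~\ref{T2}(a) and the delta method. For $q\ge2$, the form $DH(0)=\dot\psi\Lambda$ vanishes on $\mathcal V$, so $\kappa_\psi=0$. If $q=\infty$, then $H$ vanishes on a neighborhood of $0$ in $\mathcal V$ by analyticity. If $2\le q<\infty$, then $|H(S)|\le\CC\|S\|^q$ on such a neighborhood, and we apply Proposition~\ref{P3}(a). In both cases $\sqrt nH(S_n)\toP0$, and \eqref{En} gives \eqref{CLTpsi}.

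Under $(M_2)$, Proposition~\ref{P3}(a) gives $\sqrt nH(S_n)=\sqrt n\,\dot\psi\Lambda S_n+o_\P(1)$. If $\kappa_\psi<\infty$, this converges to $\mathcal N(0,\kappa_\psi)$, and Theorem~\ref{T1}(a) gives \eqref{CLTpsi}.

(b) and (c). By (a) we may assume that $q<\infty$ and that $\nu$ has unbounded support.

First let $q=1$, and suppose that $(E_n)$ is tight. Then $\kappa_\psi<\infty$ by Theorem~\ref{T1}(b). The function $\varphi(e)=\int_0^\Delta(\dot\psi g(u,e))^2du$ is continuous on the unit sphere, and Fubini's theorem gives
\[
\kappa_\psi=\int\|x\|^4\varphi(x/\|x\|)\,\nu(dx)=\int_0^\infty4t^3\,\overline\nu(t)\Big(\int\varphi\,d\sigma_t\Big)dt .
\]
If $\int\varphi\,d\sigma=0$ for a limit point $\sigma$ of $\sigma_t$, then $DH(0)$ vanishes on $\mathcal V$ by Assumption C, contrary to $q=1$. By compactness, $\liminf_{t\to\infty}\int\varphi\,d\sigma_t>0$. Thus $\int_1^\infty t^3\overline\nu(t)\,dt<\infty$, which is $(M_1)$. Together with (a), this proves (b) and (c) for $q=1$.

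Now let $2\le q<\infty$, and let $\gamma$ be as in Proposition~\ref{P3}. By \eqref{En}, $(E_n)$ is tight if and only if $(\sqrt nH(S_n))$ is. If $\gamma<\infty$, tightness follows from Proposition~\ref{P3}(a). If $\gamma=\infty$, Proposition~\ref{P3}(b) with $M=1$ and arbitrarily large $\gamma'$ excludes it. This proves (c).

Finally, suppose that $E_n$ converges to a normal law, possibly degenerate. As $G_n$ also has a normal limit, \eqref{En} gives $c'>0$ such that
\[
\limsup_{n\to\infty}\P\big(\sqrt n|H(S_n)|\ge y\big)\le\CC e^{-c'y^2},\qquad y>0 .
\]
If $\gamma>0$, Proposition~\ref{P3}(b) then yields $(c^M/(2eM!))^q\le\CC\exp(-c''M^{2q})$ for some $c''>0$ and all $M$. This is false for large $M$, since $\log M!\le M\log M$. Hence $\gamma=0$, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
For any $\nu$, the order $q_\nu$ of $\psi$ is at least $q$. If $p\ge\alpha_q$, then $p\ge\alpha_{q_\nu}$, so $\E\|L_1\|^p<\infty$ implies $(M_{q_\nu})$. Theorem~\ref{T3}(a) applies.

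If $p<\alpha_q$, choose $\alpha\in(p,\alpha_q)$ and $\nu(dx)=\varepsilon\|x\|^{-d-\alpha}\mathbf 1_{\{\|x\|>1\}}dx$. For small $\varepsilon>0$ the matrix $\Sigma_L-\int xx^\top\nu(dx)$ is positive definite, and we take it as the covariance of the Brownian part. Then $\E\|L_1\|^p<\infty$, $q_\nu=q$, Assumption C holds, and $(M_q)$ fails. By Theorem~\ref{T3}(b), $E_n$ has no normal limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
The inequality $\alpha<\alpha_q$ means $q(1-2/\alpha)<1/2$, so $(na_n^{-2})^q=o(\sqrt n)$. On $\mathcal V$ we have $H(S)=D^qH(0)[S,\ldots,S]/q!+O(\|S\|^{q+1})$. The convergence follows from \eqref{En} and Corollary~\ref{C2}.

Under Assumption C, the support of the L\'evy measure of $Z$ spans $\mathcal V$. By homogeneity, $|\E e^{i\tr(TZ)}|\le\exp(-c\|T\|^{\alpha/2})$ for $T\in\mathcal V$ and some $c>0$. So $Z$ has a density on $\mathcal V$, and a nonconstant polynomial in $Z$ is nondegenerate.
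\end{proof}

\subsection{Proofs of Section~\ref{S42}}

\begin{proof}[Proof of Theorem~\ref{T4}]
Consider the real vector space $\mathcal F=\{f_S:S\in\mathbb S\}$. By \eqref{GammaS}, $f_S$ is a linear function of the $N\times m$ matrix $P_SC^\top$. This matrix lies in the space of all $M\in\R^{N\times m}$ for which $CM$ is symmetric. Since $C$ has rank $m$, that space has dimension $r''$. Hence $\dim\mathcal F\le r''$.

Because $A$ and $C$ do not depend on $\vt''$, the map
\[
\tau(\vt'')=f(\cdot,(\vt_0',\vt''))=f_{\Sigma(\vt_0',\vt'')}
\]
takes its values in $\mathcal F$. Its derivative at $\vt_0''$ is injective by (A4). So $\dim\mathcal F=r''$, and $\tau$ is a diffeomorphism from a neighborhood of $\vt_0''$ onto a neighborhood of $f$ in $\mathcal F$. For $S$ near $\Sigma$, the parameter $(\vt_0',\tau^{-1}(f_S))$ has spectral density $f_S$. By \eqref{grad} it is a zero of $\nabla W(\cdot,S)$, and therefore
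\begin{equation}\label{sat}
\vt^*(S)=\big(\vt_0',\tau^{-1}(f_S)\big).
\end{equation}

(a) By \eqref{sat}, the first block of $\vt^*(\hS)$ equals $\vt_0'$ with probability tending to one. The claim follows from Proposition~\ref{P2}.

(b) The partial derivatives of $\tau$ span $\mathcal F$, which contains $f$. Apply Corollary~\ref{C1} and Theorem~\ref{T2}.

(c) We show that $S\mapsto f_S$ maps $\mathcal V$ onto $\mathcal F$. By \eqref{GammaS}, it suffices that the vectors $P_{v(u,1)}C^\top$, $u\in[0,\Delta]$, span $\R^N$. Suppose that $w$ is orthogonal to all of them, and put $\chi(t)=(w^\top e^{At}B)(Ce^{At}B)$. Then
\[
\sum_{j\ge0}\chi(u+j\Delta)=0,\qquad u\in[0,\Delta].
\]
The series is an entire function of $u$, so it vanishes for all $u$. Subtracting its values at $u$ and $u+\Delta$ gives $\chi\equiv0$. By minimality, the analytic function $Ce^{At}B$ is not identically zero. Hence $w^\top e^{At}B\equiv0$, and controllability gives $w=0$.

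Thus $S\mapsto\tau^{-1}(f+f_S)$ is an analytic submersion from a neighborhood of $0$ in $\mathcal V$ to $\R^{r''}$, and it maps $0$ to $\vt_0''$. By \eqref{sat}, the restriction of $H$ to $\mathcal V$ is this submersion followed by $\psi(\vt_0',\cdot)-\psi(\vt_0)$. Composition with a submersion preserves the order of vanishing, which proves (c).
\end{proof}

\end{document}
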